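\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oA}{\otimes_A}
\newcommand{\oR}{\otimes_R}
\newcommand{\can}{\mathsf{can}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Extended Subcomodules and Faithfully Flat Descent\\ over firm rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A Galois comodule $\Sigma$ over a coring $\C$ describes all
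$\C$--comodules in terms of modules, provided that it is faithfully
flat. This was proved for corings with a group-like element in
\cite{Brz}, for comodules that are finitely generated and projective
over the ground ring in \cite{EG1} (see also \cite[18.27]{BW}), and
for direct sums of such comodules in \cite{EG2}. G\'omez-Torrecillas
and Vercruysse unified these results by letting a firm ring $R$ act on
$\Sigma$. Their main theorem \cite[Theorem 4.15]{GV} characterizes in
four ways when $-\oR\Sigma$ is an equivalence between firm
$R$--modules and $\C$--comodules.

The proof in \cite{GV} constructs a right adjoint of $-\oR\Sigma$,
identifies it with a cotensor product, and studies the counit. It also
needs the Gabriel--Popescu Theorem, quotient categories, and a
flatness criterion for firm rings, obtained from Baer's criterion and
character modules. The simplest later approach that we know is that of
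G\'omez-Torrecillas \cite{GT}, who derives descent over firm rings
from a version of Beck's Theorem; see also \cite{Ver,BV}. It still
requires the right adjoint, a comparison of comonads, and equalizers
of firm modules, which in general differ from those of abelian groups.
Moreover, the conditions involving generators are not covered by
Beck's Theorem itself.

We give a proof of the whole theorem that needs none of these tools.
It rests on one property:
\begin{quote}
\emph{every subcomodule $L$ of $N\oR\Sigma$ is spanned by the subsets
$n\otimes\Sigma$, with $n\in N$, that are contained in $L$.}
\end{quote}
A few lines show that this holds when $\Sigma$ is Galois and flat, and
a few more that it holds when $\Sigma$ is a generator and $R$ acts as
a left ideal of its endomorphism ring. The two substantial
implications of the theorem then come from four choices of $L$. The
image of a coaction and the graph of a morphism show that $-\oR\Sigma$
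is essentially surjective and full. The kernels of the canonical map
and of a tensored inclusion show that $\Sigma$ is Galois and flat.
Nothing is used beyond elementary properties of tensor products and
comodules. In particular, we do not need the flatness of ${}_RR$, which
is a standing hypothesis for the theorem in \cite{GV}.

The ingredients have classical models. Descent of submodules and the
use of graphs are familiar from the theory of rational structures on
vector spaces and from faithfully flat descent
\cite[\S 8]{Bou}, \cite[Expos\'e VIII]{SGA}. The computation in
Proposition \ref{galois} is a one-sided form of the isomorphism of
\cite[Proposition 2.1]{GV}. The argument in Proposition
\ref{generator} adapts the usual proof that a generator is flat over
its endomorphism ring \cite[\S 15]{Wis}, which is also the model for
\cite[Proposition 4.13]{GV}, and it is close to the key lemma of
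Mitchell \cite{Mit}. Our contribution is the reduction of the entire
theorem to the property displayed above.

Section \ref{basics} fixes the setting, and Section \ref{comatrix}
records the formulas for the canonical map. The two criteria for the
displayed property are proved in Section \ref{extended}, and the
theorem in Section \ref{descent}.

\section{Basic notation}\label{basics}

All structures are linear over a commutative ring, which will not be
mentioned again. The identity map of $X$ is written $X$. Let $A$ be a
ring with unity, and let $(\C,\Delta,\epsilon)$ be an $A$--coring
which is \emph{flat as a left $A$--module}. We write $\M^\C$ for the
category of right $\C$--comodules, and
$\rho_M(m)=m_{[0]}\oA m_{[1]}$ for the coaction of $M$, with summation
understood. The map $\rho_M:M\to M\oA\C$ is injective, and it is
colinear when $M\oA\C$ has the coaction $M\oA\Delta$. Since $-\oA\C$
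is exact, kernels, images, and inverse images of subcomodules under
colinear maps are subcomodules, and quotients by subcomodules are
comodules. A comodule $\Sigma$ is a \emph{generator} if each comodule
$M$ is the sum of the images of the colinear maps $\Sigma\to M$.

Let $R$ be a ring, possibly without unity. A right $R$--module $N$ is
\emph{firm} if the multiplication $\varpi_N:N\oR R\to N$ is bijective,
and similarly on the left. The firm right modules form the category
$\M_R$. We assume that $R$ is a firm ring, that is, $R\in\M_R$. Then
$N\oR R$ is firm for every right $R$--module $N$, because its
multiplication is $N\oR\varpi_R$. Modules are not assumed to be firm
unless we say so.

As in \cite[Section 4]{GV}, fix a right $\C$--comodule $\Sigma$, with
dual $\Sigma^*=\Hom_A(\Sigma,A)$, and a ring homomorphism
\[
\iota:R\to\Sigma\oA\Sigma^*,\qquad \iota(r)=e_r\oA\varphi_r
\quad\text{(summation understood)},
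\]
where the product of $\Sigma\oA\Sigma^*$ is
$(u\oA\phi)(v\oA\psi)=u\phi(v)\oA\psi$. It gives the left action
\begin{equation}\label{action}
ru=e_r\varphi_r(u)\qquad(r\in R,\ u\in\Sigma).
\end{equation}
We assume that this action is by colinear maps and that ${}_R\Sigma$
is firm; in particular, $\Sigma=R\Sigma$. Let $T=\End^\C(\Sigma)$, and
let $\lambda:R\to T$ be the ring homomorphism given by the action. We
say that \emph{$R$ is a left ideal of $T$} if $\lambda(R)$ is one (see
Remark \ref{conventions}). For a right $A$--module $X$, we regard
$\Hom_A(\Sigma,X)$ as a right $R$--module by $(hr)(u)=h(ru)$.

For any right $R$--module $N$, the map $N\oR\rho_\Sigma$ makes
$N\oR\Sigma$ a comodule, and the firmness of $\Sigma$ gives an
isomorphism of comodules
\begin{equation}\label{firm}
(N\oR R)\oR\Sigma\cong N\oR\Sigma,\qquad
n\oR r\oR u\mapsto n\oR ru.
\end{equation}
For $n\in N$, we denote by $n\otimes\Sigma$ the image of the colinear
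map $\Sigma\to N\oR\Sigma$, $u\mapsto n\oR u$. The functor under study
is
\[
F=-\oR\Sigma:\M_R\longrightarrow\M^\C .
\]
The module ${}_R\Sigma$ is \emph{flat} if $-\oR\Sigma$ is exact on all
right $R$--modules, and \emph{faithfully flat} if, in addition, $F$ is
faithful.

\begin{lemma}\label{zero}
Let $n$ be an element of a right $R$--module $N$. If $nR=0$, then
$n\otimes\Sigma=0$. The converse holds if $F$ is faithful.
\end{lemma}
\begin{proof}
The first claim follows from $\Sigma=R\Sigma$. For the converse,
consider the morphism of firm modules $g:R\to N\oR R$, $g(r)=n\oR r$.
If $n\otimes\Sigma=0$, then $F(g)=0$ by \eqref{firm}. Hence $g=0$, and
$nr=\varpi_N(g(r))=0$ for all $r\in R$.
\end{proof}

\section{Comatrix corings}\label{comatrix}

Since $R$ acts by colinear maps, there is a homomorphism of
$A$--bimodules
\[
\can:\Sigma^*\oR\Sigma\to\C,\qquad
\can(\phi\oR u)=\phi(u_{[0]})u_{[1]}.
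\]
It is colinear, by the coassociativity of $\rho_\Sigma$. The comodule
$\Sigma$ is called \emph{Galois} if $\can$ is bijective.

\begin{lemma}\label{formulas}
For $\phi\in\Sigma^*$, $r\in R$, $u\in\Sigma$, and any colinear map
$f:\Sigma\to\C$, we have
\begin{align}
\epsilon(\can(\phi\oR u))&=\phi(u),\label{counit}\\
\can(\epsilon f\oR u)&=f(u),\label{image}\\
\rho_\Sigma(ru)&=e_r\oA\can(\varphi_r\oR u),\label{coaction}\\
\Delta(\can(\phi\oR ru))&=\can(\phi\oR e_r)\oA\can(\varphi_r\oR u).
\label{coproduct}
\end{align}
\end{lemma}
\begin{proof}
Equality \eqref{counit} is the counit property of $\rho_\Sigma$. The
left side of \eqref{image} is
$(\epsilon\oA\C)(f\oA\C)\rho_\Sigma(u)=(\epsilon\oA\C)\Delta(f(u))=f(u)$.
By \eqref{action},
$\rho_\Sigma(ru)=ru_{[0]}\oA u_{[1]}=e_r\oA\varphi_r(u_{[0]})u_{[1]}$,
which is \eqref{coaction}. Finally, \eqref{coproduct} follows from
\eqref{coaction} and the colinearity of $\can$.
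\end{proof}

The \emph{comatrix coring} of \cite{GV} is the $A$--bimodule
$\Sigma^*\oR\Sigma$ with the evaluation as counit, and with
comultiplication and coaction on $\Sigma$ given by
\[
\phi\oR ru\mapsto\phi\oR e_r\oA\varphi_r\oR u,\qquad\qquad
ru\mapsto e_r\oA\varphi_r\oR u .
\]
We need it only when $\Sigma$ is Galois, and then there are no axioms
to check. Indeed, by \eqref{counit}, \eqref{coaction} and
\eqref{coproduct}, these maps are the structure maps of $\C$ and
$\Sigma$ transported along the bijection $\can$.

\section{Extended subcomodules}\label{extended}

\begin{definition}
Let $N$ be a right $R$--module and $L$ a subcomodule of $N\oR\Sigma$.
Consider the $R$--submodule
\[
N_L=\{n\in N : n\otimes\Sigma\subseteq L\}
\]
of $N$. The image of $N_L\oR\Sigma\to N\oR\Sigma$ lies in $L$. We call
$L$ \emph{extended} if this image is all of $L$. We say that
\emph{subcomodules descend} if, for every right $R$--module $N$, every
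subcomodule of $N\oR\Sigma$ is extended.
\end{definition}

\begin{proposition}\label{galois}
If $\Sigma$ is Galois and ${}_R\Sigma$ is flat, then subcomodules
descend.
\end{proposition}
\begin{proof}
Let $L$ be a subcomodule of $N\oR\Sigma$, and let $p:N\oR\Sigma\to M$
be the projection onto the quotient by $L$. Consider the $R$--linear
maps
\begin{align*}
g&:N\to\Hom_A(\Sigma,M), & g(n)(v)&=p(n\oR v),\\
\kappa&:M\oA\Sigma^*\to\Hom_A(\Sigma,M), &
\kappa(m\oA\phi)(v)&=m\phi(v).
\end{align*}
By \eqref{coaction} and \eqref{action}, respectively,
\[
\rho_Mp(n\oR ru)=p(n\oR e_r)\oA\can(\varphi_r\oR u),\qquad
\kappa\bigl(p(n\oR e_r)\oA\varphi_r\bigr)=g(n)r .
\]
As $\Sigma=R\Sigma$, these equalities give
\[
g\oR\Sigma=(\kappa\oR\Sigma)\circ(M\oA\can^{-1})\circ\rho_M\circ p .
\]
Thus $L\subseteq\Ker(g\oR\Sigma)$. Since $\Ker g=N_L$ and ${}_R\Sigma$
is flat, $\Ker(g\oR\Sigma)$ is the image of $N_L\oR\Sigma$.
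\end{proof}

\begin{proposition}\label{generator}
If $\Sigma$ is a generator of $\M^\C$ and $R$ is a left ideal of $T$,
then subcomodules descend.
\end{proposition}
\begin{proof}
Let $L$ be a subcomodule of $N\oR\Sigma$, and let
$x=\sum_{i=1}^k n_i\oR u_i\in L$. The map
\[
q:\Sigma^k\to N\oR\Sigma,\qquad
q(v_1,\dots,v_k)=\textstyle\sum_i n_i\oR v_i,
\]
is colinear, so $q^{-1}(L)$ is a subcomodule containing
$(u_1,\dots,u_k)$. Since $\Sigma=R\Sigma$ is a generator, $x$ is a sum
of elements $qf(rv)$, where $f:\Sigma\to q^{-1}(L)$ is colinear,
$r\in R$ and $v\in\Sigma$. For such a summand, write
$f=(t_1,\dots,t_k)$ with $t_i\in T$, choose $s_i\in R$ with
$\lambda(s_i)=t_i\lambda(r)$, and put $n=\sum_i n_is_i$. Then
\[
n\oR w=\textstyle\sum_i n_i\oR t_i(rw)=qf(rw)\in L
\qquad\text{for all } w\in\Sigma .
\]
Hence $n\in N_L$, and the summand equals $n\oR v$.
\end{proof}

\section{Faithfully flat descent}\label{descent}

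We can now prove \cite[Theorem 4.15]{GV}, with no flatness assumption
on ${}_RR$.

\begin{theorem}\label{main}
In the setting of Section \ref{basics}, these conditions are
equivalent.
\begin{enumerate}[(i)]
\item $\Sigma$ is Galois and ${}_R\Sigma$ is faithfully flat;
\item $F=-\oR\Sigma:\M_R\to\M^\C$ is an equivalence;
\item $\Sigma$ is Galois and
$-\oR\Sigma:\M_R\to\M^{\Sigma^*\oR\Sigma}$ is an equivalence;
\item $\Sigma$ is a generator of $\M^\C$, and $F$ is full and
faithful;
\item $\Sigma$ is a generator of $\M^\C$, $F$ is faithful, and $R$ is
a left ideal of $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ The functor $F$ is faithful by hypothesis, and
subcomodules descend by Proposition \ref{galois}.

\emph{$F$ is essentially surjective.} Given a comodule $M$, put
$N=M\oA\Sigma^*$. The injective colinear map
$(M\oA\can^{-1})\circ\rho_M$ identifies $M$ with a subcomodule $L$ of
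$N\oR\Sigma$. The map $N_L\oR\Sigma\to L$ is surjective because $L$ is
extended, and injective by flatness. So $M\cong F(N_L\oR R)$ by
\eqref{firm}.

\emph{$F$ is full.} Let $N,N'$ be firm, and let
$h:N\oR\Sigma\to N'\oR\Sigma$ be colinear. The graph $L$ of $h$ is a
subcomodule of $(N\oplus N')\oR\Sigma$, with associated submodule
\[
G=(N\oplus N')_L=
\{(n,n') : h(n\oR u)=n'\oR u\text{ for all }u\in\Sigma\}.
\]
Let $N_0$ be the projection of $G$ to $N$. Since $L$ is extended and
projects onto $N\oR\Sigma$, we have $(N/N_0)\oR\Sigma=0$. Lemma
\ref{zero} gives $N=NR\subseteq N_0$. Thus for every $n\in N$ there is
a pair $(n,n')\in G$. If also $(n,n'')\in G$, then
$(n'-n'')\otimes\Sigma=0$, so $n'r=n''r$ for all $r\in R$, again by
Lemma \ref{zero}. As $G$ is a submodule, $n\oR r\mapsto n'r$ is
therefore a well-defined $R$--linear map $N\oR R\to N'$. Composing it
with $\varpi_N^{-1}$, we obtain $g:N\to N'$ with $g(nr)=n'r$, and
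\[
g(nr)\oR u=n'\oR ru=h(n\oR ru)=h(nr\oR u).
\]
Since $N=NR$, this says that $F(g)=h$.

$(ii)\Rightarrow(iv)$ Every comodule is isomorphic to some
$N\oR\Sigma$, which is the sum of the images $n\otimes\Sigma$ of
$\Sigma$. An equivalence is full and faithful.

$(iv)\Rightarrow(v)$ Let $t\in T$. Under $F(R)\cong\Sigma$, fullness
gives $t=F(g_t)$ for some $R$--linear map $g_t:R\to R$. This means
that $t(ru)=g_t(r)u$, that is, $t\lambda(r)=\lambda(g_t(r))$.

$(v)\Rightarrow(i)$ Subcomodules descend by Proposition
\ref{generator}. In particular, a subcomodule $L$ of $N\oR\Sigma$ is
zero as soon as $n\otimes\Sigma=0$ for all $n\in N_L$.

\emph{$\Sigma$ is Galois.} Since $\Sigma$ generates $\C$, the map
$\can$ is surjective by \eqref{image}. Take $N=\Sigma^*$ and
$L=\Ker\can$. By \eqref{counit}, $N_L=0$. Hence $L=0$.

\emph{${}_R\Sigma$ is flat.} Given right $R$--modules $N\subseteq N'$,
take $L=\Ker(N\oR\Sigma\to N'\oR\Sigma)$. If $n\in N_L$, then Lemma
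\ref{zero} applied to $N'$ gives $nR=0$, and so $n\otimes\Sigma=0$
already in $N\oR\Sigma$. Hence $L=0$. As $F$ is faithful,
${}_R\Sigma$ is faithfully flat.

$(ii)\Leftrightarrow(iii)$ If $\Sigma$ is Galois, then, by Section
\ref{comatrix}, $\can$ identifies the two corings and their coactions
on $\Sigma$, and hence the two functors. So $(iii)$ says that $(ii)$
holds and $\Sigma$ is Galois. We have just seen that $(ii)$ implies
$(i)$, so the last requirement is automatic.
\end{proof}

\begin{remark}\label{conventions}
The theorem is unaffected by two common changes of terminology.

(1) In \cite{BV}, to be a left ideal of $T$ means that $R$ has a left
$T$--module structure for which $\lambda$ is $T$--linear. This implies
our condition. Conversely, under $(iv)$ the map $g_t$ above is unique,
so $t\cdot r=g_t(r)$ is such a structure.

(2) Faithful flatness can be defined by asking that ${}_R\Sigma$ be
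flat and that $F(N)=0$ imply $N=0$ for firm $N$. A faithful functor
has the latter property. Conversely, assume this definition, and let
$g:N\to N'$ in $\M_R$ satisfy $F(g)=0$. Flatness gives
$g(N)\oR\Sigma=0$, so $g(N)\oR R=0$ by \eqref{firm}, and then
$g(N)=g(N)R=0$.
\end{remark}

\begin{example}
The conditions of Theorem \ref{main} force neither $\lambda$ to be
injective nor ${}_RR$ to be flat. Let $Z$ be a nonzero left
$A$--module, and give $R=A\oplus Z$ the product
$(a,z)(a',z')=(aa',az')$. Take $\C=\Sigma=A$ and $\iota(a,z)=a$. The
idempotent $e=(1,0)$ is a left unit on $R$ and on $\Sigma$, so both are
firm, and $\Sigma$ is clearly Galois. We have $N\oR\Sigma\cong Ne$ for
every right $R$--module $N$, and $N=NeR$ if $N$ is firm. Hence
${}_R\Sigma$ is faithfully flat. However, $\Ker\lambda=Z$. Moreover,
$X\oR R\cong X\oplus(X\oA Z)$ for every right $A$--module $X$, so
${}_RR$ is not flat unless ${}_AZ$ is.
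\end{example}

\end{document}
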